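\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]

\newcommand{\OO}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Largest Empty Boxes in Three Dimensions in $O(n^{5/3+\eps})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding an axis-parallel box of maximum volume that lies in a given bounding box and avoids $n$ given points in $\R^d$. For $d=3$, the best published running time is $O(n^{5/2+\eps})$, due to Chan [SoCG'21]. We present
\begin{itemize}
\item an algorithm with expected running time $O(n^{5/3+\eps})$ for $d=3$, and
\item for every constant $d\ge3$, a reduction from $d$-clique detection in $N$-vertex graphs to instances with $O(N^2)$ points in $\R^d$.
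\end{itemize}
Under the combinatorial clique hypothesis, combinatorial algorithms therefore need exponent at least $d/2$, and the best such exponent in 3D lies between $3/2$ and $5/3$. The algorithm views the problem as a join of eight relations on dyadic boxes and is analyzed through inequalities for submodular functions.
\end{abstract}

\section{Introduction}

\paragraph{Three dimensions.}
The input to the \emph{largest empty box} problem is a box $B_0\subset\R^d$ and a set of $n$ points. The goal is a box of maximum volume inside $B_0$ with no input point in its interior. All boxes in this paper are axis-parallel.

Near-linear algorithms for $d=2$ date from the 1980s~\cite{AS}. For $d\ge3$, enumerating the maximal empty boxes takes $\OO(n^d)$ time~\cite{BK},\footnote{The $\OO$ notation suppresses polylogarithmic factors, and $\eps>0$ is an arbitrarily small constant. We work in the real RAM with the usual operations on algebraic surfaces of constant degree.} and Dumitrescu and Jiang~\cite{DJ} asked for a smaller exponent. Chan~\cite{C21} obtained $O(n^{5/2+\eps})$ for $d=3$ and $\OO(n^{(5d+2)/6})$ for $d\ge4$. We know of no later published improvement.

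We solve the 3D problem in $O(n^{5/3+\eps})$ expected time, without fast matrix multiplication. Once the box is required to contain the origin, its emptiness in each octant is certified by one of $\OO(n)$ maximal dyadic boxes. Maximality forces many functional dependencies among the coordinates of these certificates. The dependencies let us divide the problem among two or three tables of size about $n^{5/3}$, which we then search geometrically.

Several ingredients come from earlier work. Dyadic boxes are used for joins in~\cite{ANRR,ABS}. Choosing a decomposition according to a submodular function is Marx's idea~\cite{Marx}; see also~\cite{ANS}. Our procedure for building tables is essentially that of Abo Khamis and Chen~\cite{AC}. Monge matrices and lower envelopes were applied to empty boxes in~\cite{AS} and~\cite{C21}. The new parts are the dependencies (Lemma~\ref{lem:rules}) and the proof that they always yield a cheap decomposition (Theorem~\ref{thm:dec}).

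\paragraph{Higher dimensions.}
Giannopoulos, Knauer, Wahlstr\"om, and Werner~\cite{GKWW} reduced $k$-clique to the problem in dimension $2k$. The \emph{combinatorial clique hypothesis} says that no combinatorial algorithm detects a $k$-clique in $O(N^{k-\eps})$ time, for $k\ge3$. Under it, their reduction bounds the exponent from below by about $d/4$. Gorbachev and K\"unnemann~\cite{GK} proved conditional bounds for unrestricted algorithms, with exponents of at most $d/4$.

We avoid the doubling of the dimension and obtain the exponent $d/2$ for all $d\ge3$. Chan~\cite{C21} asked for the least $\beta$ such that $n^{\beta d+o(d)}$ time suffices. For combinatorial algorithms, the hypothesis now gives $\beta\ge1/2$.

\paragraph{Paper organization.}
Section~\ref{sec:3d} describes the algorithm, and Section~\ref{sec:dec} proves the decomposition theorem behind it. The lower bound, in Section~\ref{sec:lb}, is independent of both.

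\section{Largest Empty Box in 3D}\label{sec:3d}

As in~\cite{C21}, three nested levels of divide-and-conquer let us assume, at polylogarithmic cost, that the box contains the origin. We place the dividing planes strictly between consecutive coordinates of the points and of $B_0$, so no such coordinate is zero.

Write the box as $(-x',x)\times(-y',y)\times(-z',z)$. The six variables are the \emph{sides}, and two sides on the same axis are \emph{opposite}. An \emph{octant} is a set of three sides, one per axis, such as $xy'z$. We may rename sides by permuting axes and exchanging opposite sides.

Each side has $O(n)$ candidate values, all positive. Sort them, pad the list by repeating the largest, and index it by $\{0,\ldots,2^k-1\}$, where $2^k=O(n)$. For an octant $F$, let $D_F$ be the set of index triples for which the corresponding eighth of the box is empty. This set is downward closed. It is the complement of a union of at most $n$ orthants in 3D, so it has $O(n)$ maximal elements, which can be found in $\OO(n)$ time~\cite{BSTY}. A range tree tests membership in $\OO(1)$ time.

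A \emph{dyadic interval of depth $j$} consists of all indices with $j$ given leading bits. A \emph{dyadic box} is a product of three such intervals. Every maximal dyadic box of $D_F$ lies below a maximal element $q$, and its intervals are maximal dyadic subintervals of the ranges $[0,q_v]$. Each range has at most one such subinterval per depth. Thus there are $O(n)$ maximal dyadic boxes for each triple of depths, and we can list them in $\OO(n)$ time.

\begin{problem}\label{prob}
For each octant $F$ we are given a set $R_F$ of maximal dyadic boxes of $D_F$, all with the same triple of depths. A \emph{solution} picks one box from each $R_F$ so that the four intervals of every side are nested. The \emph{length} of a side is the candidate value at the top of its smallest interval. Find a solution whose lengths maximize $(x+x')(y+y')(z+z')$.
\end{problem}

Every solution describes an empty box. Conversely, take an optimal box and enclose each of its eight index triples in a maximal dyadic box. This gives a solution that is at least as good. It therefore suffices to solve $\OO(1)$ instances of Problem~\ref{prob}, one per choice of depths. After scaling $n$ by a constant, $|R_F|\le n$.

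\subsection{Preliminaries}

For $v\in F$, let $F[v]$ be the variable that holds the $v$-interval of the box chosen from $R_F$. Let $\bot_v$ be a dummy variable that holds the whole index range. We call these 30 variables \emph{prefixes}. Order the five prefixes of each side by increasing depth, with $\bot_v$ first and other ties broken arbitrarily. We identify an octant with its three prefixes, and \emph{a side with its largest prefix}.

The \emph{owner} $O(v)$ is the octant that supplies the largest prefix of $v$. The other two sides of $O(v)$ are the \emph{parents} of $v$. For each parent $u$ we draw an \emph{arc} $v\to u$ and identify it with the prefix $O(v)[u]$. A \emph{digon} is a pair of sides that are parents of each other.

\begin{lemma}\label{lem:rules}
An instance can be divided, in $\OO(n)$ time, into $O(1)$ instances that obey the following rules. Here ``determine'' means that, in every solution, the value can be computed from the given ones in $\OO(1)$ time.
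\begin{enumerate}
\item[\rm(R1)] A prefix determines the smaller prefixes of its side. The empty set determines $\bot_v$.
\item[\rm(R2)] Two prefixes of an octant determine the third, as a nonincreasing function of each. In particular, a side is determined by its two outgoing arcs.
\item[\rm(R3)] Let $p_v\le F[v]$ be prefixes, for $v\in F$, with at least one inequality strict. Then some $p_v$ with $p_v<F[v]$ is determined by the other two.
\item[\rm(R4)] The sides of a directed triangle $u\to v\to w\to u$ are determined by their three other outgoing arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (R1) is clear. For (R2), let $I_1\times I_2\times I_3\in R_F$. Then $I_1$ is the highest interval $I$ of its depth with $I\times I_2\times I_3\subseteq D_F$, since otherwise $I_1$ could be doubled. This describes a nonincreasing function of $I_2$ and $I_3$, computable by binary search. We make it total by returning the lowest interval when no $I$ qualifies.

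For (R4), fix the three other arcs and compose these functions around the triangle. We find that $u$ is a fixed point of a nonincreasing map. Such a fixed point is unique and is found by binary search.

For (R3), fix the $p_v$. If each has the same depth as $F[v]$, use (R2). Otherwise, the $p_v$ enlarge each box of $R_F$ to a dyadic box $\prod_v I_v$ whose top corner is outside $D_F$. Regard triples with an entry $-1$ as members of $D_F$. Start from the triple with entry $\min I_v-1$ in the enlarged coordinates and $\max I_v$ in the others; it belongs to $D_F$. Raise the enlarged coordinates to $\max I_v$ one by one, in a fixed order. Label the box with the coordinate $v$ at which we leave $D_F$.

The label and the other two intervals specify the line along which this step moves. The first index outside $D_F$ on that line lies in $I_v$, so it identifies $I_v$. Partition each $R_F$ according to its labels for all $O(1)$ choices of $(p_v)$, and try all combinations of parts.
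\end{proof}

From now on, a set $X$ of prefixes \emph{determines} everything in its \emph{closure} $\cl X$ under these rules. It is \emph{closed} if $X=\cl X$. Commas inside $\cl\cdot$ and $h(\cdot)$ denote unions. We use two kinds of decomposition.

\paragraph{Splits.}
A \emph{split} is a pair $(P,Q)$ of closed sets that together contain all six sides. Every octant has two sides in one of the sets and so, by (R1) and (R2), lies entirely in that set. The split is \emph{linear} if, up to renaming, one of the following holds.
\begin{enumerate}
\item[(L1)] One of $P,Q$ contains two opposite sides.
\item[(L2)] We have $x,y,z\in P$ and $x',y',z'\in Q$. Both $x$ and $y$ have parent $z$, and both $x'$ and $y'$ have parent $z'$. The other outgoing arc of each of $x,y,x',y'$ lies in $P\cap Q$.
\end{enumerate}

\paragraph{Three digons.}
Three disjoint digons must use three different pairs of axes, so we may name them
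\[ a=\{x,y'\},\qquad b=\{y,z'\},\qquad c=\{z,x'\}. \]
Every octant except $M=xyz$ and $M'=x'y'z'$ consists of one of these digons and a third side $v$. Each side occurs as the third side exactly once. Write $\hat v$ for its prefix in that octant. Let $H$ be the set of these six prefixes, and let $W=H\cup M\cup M'$.

\bigskip
A \emph{table} $T_X$ is a set of assignments of values to the prefixes in $X$. A solution \emph{survives} in a collection of tables if its restriction to each $X$ belongs to $T_X$. To \emph{search} the tables is to find a solution at least as good as every survivor, if there are survivors.

Before searching, we discard assignments whose intervals are not nested, or that give some octant $F\subseteq X$ a box outside $R_F$. For a split, any two remaining assignments from $T_P$ and $T_Q$ that agree on $P\cap Q$ then form a solution.

\begin{lemma}\label{lem:search}
The following can be searched in time near-linear in their total size:
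{\rm(a)} tables for the two sets of a linear split;
{\rm(b)} tables for $\cl a$, $\cl{W,b}$, and $\cl{W,c}$, where $a,b,c$ are disjoint digons.
\end{lemma}

\begin{proof}
(a) Treat each value of $P\cap Q$ separately. Under (L1), with the opposite sides in $P$, the volume is $p_0(p_1+q_1)(p_2+q_2)$, where the $p_i$ come from $T_P$ and the $q_i$ from $T_Q$. This is affine in $(q_1,q_2,q_1q_2)$. So each member of $T_P$ needs one extreme-point query on a 3D convex hull, which takes logarithmic time after near-linear preprocessing~\cite{DK}.

Under (L2), form a matrix with rows from $T_P$ sorted by $z$ and columns from $T_Q$ sorted by $z'$. By (R2), $x,y$ are nonincreasing in the row index and $x',y'$ are nonincreasing in the column index. Each factor of the volume is thus $p_i+q_j$ for two sequences that are monotone in the same direction. By concavity of the logarithm, the log-volumes form a Monge matrix. The positions of its row maxima are monotone, and divide-and-conquer finds them with a near-linear number of evaluations.

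(b) Fix the values of $W$. All constraints that involve different digons are now settled, so the three digons can be completed independently. Each has a planar set of possible length pairs, read from its table. Discard dominated pairs and sort the three sets by $x$, $y$, and $z$, respectively. Then $y'$, $z'$, and $x'$ decrease along them.

Each factor of the volume is now the sum of an increasing and a decreasing sequence. Hence the log-volume $f$ of the three indices is supermodular: $f(s)+f(t)\le f(s\wedge t)+f(s\vee t)$. Maximizing over the index of $a$ preserves this inequality, so we can search the resulting matrix on $b$ and $c$ as in (a). An entry costs one extreme-point query on the points $(x,y',xy')$ of $a$.

The set for $a$ depends only on the prefixes of $x,y'$ in $W$ and on $\hat z,\hat z'$, all of which lie in $\cl a$. We group $T_{\cl a}$ by these prefixes and build each hull once.
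\end{proof}

For other splits we use the surfaces from~\cite{C21} in a primal--dual recursion, in the spirit of the 3D bichromatic closest pair algorithm of~\cite{AESW}.

\begin{lemma}\label{lem:bi}
Given sets of $N_1$ and $N_2\le N_1$ points in $(0,\infty)^3$, we can maximize $\prod_{i=1}^3(p_i+q_i)$ over all pairs $(p,q)$ in $O(N_1^\eps((N_1N_2)^{2/3}+N_1))$ expected time.
\end{lemma}

\begin{proof}
The maximum exceeds $\rho$ iff some $p$ lies above the lower envelope of the surfaces
\[ p_3=\frac{\rho}{(p_1+q_1)(p_2+q_2)}-q_3 . \]
The envelope of $m$ surfaces of constant degree in 3D has complexity $O(m^{2+\eps})$~\cite{Sharir}. For a large constant $r$, sample $O(r\log r)$ surfaces and divide the region under their envelope into $O(r^{2+\eps})$ vertical prisms of constant complexity. With constant probability, each prism is crossed by at most $N_2/r$ surfaces~\cite{Clarkson}; resample until this holds. If some point is above the sampled envelope, answer yes. Otherwise we obtain $O(r^{2+\eps})$ subproblems, each with at most $\lceil N_1/r^2\rceil$ points and $N_2/r$ surfaces.

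The problem is symmetric in the two sets. Applying this step once in each direction gives $T(N,N)\le O(r^{4+2\eps})\,T(\lceil N/r^3\rceil,\lceil N/r^3\rceil)+O_r(N)$, so $T(N,N)=O(N^{4/3+O(\eps)})$. For unequal sizes, first apply the step $j$ times in one direction, with $r^j\approx\min\{N_1/N_2,N_2\}$. After rescaling $\eps$, this gives the stated bound for the decision problem.

Halving both sets divides the optimization problem into four instances of half the size. Given such a division and a decision time that grows polynomially, Chan's technique~\cite{C99} finds the optimum within the same expected bound.
\end{proof}

\subsection{Algorithm}

A real function $h$ on sets of prefixes is \emph{admissible} if it is monotone and submodular, $h(\emptyset)=0$, $h(X)=h(\cl X)$ for all $X$, and $h(F)\le1$ for all octants $F$. One may think of $n^{h(X)}$ as the size of a table for $X$. A split is \emph{cheap} if $h(P),h(Q)\le5/3$ and it either is linear or satisfies
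\begin{equation}\label{eq:cheap}
2h(P)+2h(Q)-h(P\cap Q)\le5 .
\end{equation}
Section~\ref{sec:dec} proves the following.

\begin{theorem}\label{thm:dec}
For every admissible $h$, either there is a cheap split, or there are disjoint digons $a,b,c$ with $h(a),\,h(W,b),\,h(W,c)\le5/3$.
\end{theorem}

\begin{theorem}\label{thm:main}
For any constant $\eps>0$, a largest empty box amidst $n$ points in $\R^3$ can be found in $O(n^{5/3+\eps})$ expected time.
\end{theorem}

\begin{proof}
Let $\lambda=5/3+\eps$, and choose constants $0<\eta\ll\delta\ll\eps$. We describe a recursive procedure that searches a collection of tables, each of size at most $n^\lambda$. Initially the tables are the sets $R_F$ and the one-element table $T_\emptyset$, so every solution survives.

If a table is empty, return. Otherwise put $g(X)=\log_n|T_X|$, or $g(X)=\lambda$ if $X$ has no table. Perform the first applicable step below and recurse.
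\begin{enumerate}
\item If $X\subseteq Y$ and $g(X)>g(Y)+\eta$, let $T_X$ be the projection of $T_Y$.
\item If one rule derives $p$ from $X$ and $g(X\cup\{p\})>g(X)+\eta$, obtain $T_{X\cup\{p\}}$ by extending $T_X$.
\item Suppose $g(X\cup Y)>g(X)+g(Y)-g(X\cap Y)+2\eta$. Since step 1 does not apply, $g(X),g(Y)<\lambda$, so both tables exist. Call a value of $X\cap Y$ \emph{heavy} if it has more than $n^{g(X)-g(X\cap Y)+\eta}$ extensions in $T_X$. In one branch, let $T_{X\cap Y}$ be the set of heavy values. In another, let $T_{X\cup Y}$ be the join of $T_X$ and $T_Y$ over the other values.
\end{enumerate}
Each survivor survives in some branch. Each branch lowers one value of $g$ by at least $\eta$ and takes $\OO(n^\lambda)$ time to set up.

If no step applies, $g$ satisfies the linear conditions for admissibility up to error $2\eta$. Only finitely many systems of rules can occur. By compactness, if $\eta$ is small enough in terms of $\delta$, then $g$ is within $\delta$ of an admissible function. We can therefore find, by exhaustive search, a decomposition for which $g$ meets the bounds of Theorem~\ref{thm:dec} up to $O(\delta)$. Its tables exist, because their $g$-values are below $\lambda$. Lemma~\ref{lem:search} finishes the search unless the decomposition is a nonlinear split $(P,Q)$.

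In that case each of $P,Q$ contains exactly one side per axis. As in step 3, pass the values of $P\cap Q$ that are heavy in $T_P$, and those heavy in $T_Q$, to two recursive calls. For each remaining value in $T_{P\cap Q}$, apply Lemma~\ref{lem:bi} to its two sets of extensions. By~\eqref{eq:cheap}, the total time has exponent at most
\[ \max\left\{g(P),\ g(Q),\ \frac{2g(P)+2g(Q)-g(P\cap Q)}3\right\}+O(\delta)\ \le\ \lambda . \]

The sum $\sum_Xg(X)$ falls by at least $\eta$ in every recursive call. The recursion tree therefore has constant size, and the total expected time is $\OO(n^\lambda)$. Rescaling $\eps$ absorbs the logarithmic factors.
\end{proof}

\section{Proof of the Decomposition Theorem}\label{sec:dec}

Throughout this section, $h$ is admissible and \emph{there is no cheap split}. We show that there are three disjoint digons (Sections~\ref{sec:few} and~\ref{sec:many}) and that they satisfy the bounds of Theorem~\ref{thm:dec} (Section~\ref{sec:three}).

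\subsection{Preliminaries}

Write $h(X\mid Y)=h(X,Y)-h(Y)$ and $I(X;Y)=h(X)+h(Y)-h(X,Y)$. By submodularity, replacing $Y$ by a set that determines it cannot increase $h(X\mid Y)$ or decrease $I(X;Y)$. In particular, if $X$ and $Y$ each determine $K$, then $I(X;Y)\ge h(K)$.

\begin{lemma}\label{lem:two}
Let $(P,Q)$ be a split with $h(P),h(Q)\le5/3$ and $h(P)+h(Q)\le3$. Suppose that, for some octants $F\subseteq P$ and $G\subseteq Q$, all prefixes can be derived from $\cl F\cup\cl G$ by {\rm(R1)--(R3)}. Then the split is cheap.
\end{lemma}

\begin{proof}
We grow $X=\cl F$ into $P$ and $Y=\cl G$ into $Q$. The quantity $h(X)+h(Y)-h(X\cap Y)$ starts at 2 or less. By submodularity, it does not increase when we copy a prefix from one set to the other. Nor does it increase when we add to a set a prefix that it determines.

Each application of (R1)--(R3) takes place wholly within $P$ or wholly within $Q$. We simulate it by copying its premises to the appropriate set and adding its conclusion. At the end we copy whatever is still missing. Thus $h(P)+h(Q)-h(P\cap Q)\le2$, and~\eqref{eq:cheap} follows.
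\end{proof}

\paragraph{Open arcs and stars.}
For a side $u$, list the prefixes $O(v)[u]$ in nonincreasing order, with one entry for each side $v$ such that $u\in O(v)$, and with $v=u$ first. Let $J_u$ be the third entry. The \emph{star} $S_u$ consists of the three sides that give the first three entries. If there are fewer than three entries, let $J_u=\bot_u$ and let $S_u$ contain all sides. In both cases, the owner of every side in $S_u$ determines $J_u$. Let $J$ be the set of the six prefixes $J_u$.

An arc into $u$ is \emph{open} if it is larger than $J_u$. At most one open arc enters each side. Hence the directed cycles of open arcs, which we call \emph{open cycles}, are disjoint, and no other open arc enters them.

\begin{lemma}\label{lem:cycles}
By {\rm(R1)} and {\rm(R2)} alone, $J$ determines every side that is on no open cycle, and $J$ together with one side of an open cycle determines that cycle. With {\rm(R4)}, $J$ also determines every open triangle.
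\end{lemma}

\begin{proof}
All non-open arcs are determined by $J$. The open arcs leaving sides off the cycles stay off the cycles and form an acyclic graph, so these sides follow by induction. For a side on a cycle, the outgoing arc that is not on the cycle is now known. Go backwards around the cycle, or apply (R4).
\end{proof}

The \emph{core} $C_e$ of an open digon $e$ is the set of its two arcs. Each owner of a side of $e$ determines $C_e$. In turn, $C_e$ determines all arcs entering $e$ from outside, because they are not open.

\begin{lemma}\label{lem:core}
Every open digon $e$ satisfies $h(C_e)>2/3$, and hence $h(e)\le2-h(C_e)<4/3$.
\end{lemma}

\begin{proof}
Let $e=\{x,y\}$ and suppose $h(C_e)\le2/3$. We construct a cheap split. Note that $C_e$, $z$, and $z'$ determine $x$ and $y$.

Suppose $y'$ forms a digon with neither $z$ nor $z'$. Then $C_e$ and $O(x')$ determine, in order, the parent of $y'$ in $\{z,z'\}$, the side $y'$, and everything else. The same holds with $x'$ and $y'$ exchanged. If $x'$ and $y'$ form digons with the same side, say $z$, then $C_e$ and $O(z)=x'y'z$ determine $x'$, $y'$, and everything else. In these cases the set of all prefixes has $h\le5/3$, and we take it as both $P$ and $Q$.

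Otherwise $x',y',z,z'$ form two disjoint digons $f\ni z$ and $f'\ni z'$. Either the sides of $f$ have a common owner, or one of them has its second parent in $e$. So $f$ is determined by $C_e$ and one octant, and $P=\cl{C_e,f}$ has $h(P)\le5/3$. The same holds for $Q=\cl{C_e,f'}$.

Each of $x,y,x',y'$ lies in $P$ if it has parent $z$, and in $Q$ if it has parent $z'$. Its other outgoing arc is either determined by $C_e$ or runs between $f$ and $f'$, and so lies in $P\cap Q$. Thus (L1) or (L2) holds.
\end{proof}

\begin{lemma}\label{lem:count}
Let $K=\{K_1,K_2,K_3\}$ be prefixes, where $K_i$ is determined by $O(v)$ for every $v$ in a set $S_i$ of at least three sides. Suppose that $h(K\mid O(v))>2/3$ for all $v$ in a set $U$ of four sides. Then, after renumbering, $h(K_1)>2/3$, $h(K_2)>1/3$, and $S_1\cap S_2=\emptyset$.
\end{lemma}

\begin{proof}
Every $S_i$ meets $U$. Suppose no side of $U$ lies in two of the $S_i$. Then the two other sides account for at least five memberships, so one lies in all three sets, and $h(K)\le1$. Choose $i$ with $h(K_i)\ge h(K)/3$ and $v\in S_i\cap U$. Then $h(K\mid O(v))\le2/3$, a contradiction.

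So some side of $U$ lies in, say, $S_2$ and $S_3$, which gives $h(K_1)>2/3$. A side in $S_1\cap U$ shows that $h(K_2,K_3\mid K_1)>2/3$, so we may assume $h(K_2\mid K_1)>1/3$. Then $h(K_1,K_2)>1$, and no octant determines both prefixes.
\end{proof}

\paragraph{Heads.}
We will twice reduce six prefixes to three. Consider one prefix $L_v$ per side and a family of octants. Suppose each octant in the family has a designated side $v$, its \emph{head}, such that $L_v$ is determined by the prefixes $L_u$ of its other two sides.

Call $G_1,G_2,G_3$ \emph{triangular} if the head of $G_j$ is not in $G_i$ whenever $i<j$. In that case, the prefixes of the three sides other than these heads determine all six. If the family has no triangular triple, then
\begin{quote}
$(*)$ \ for every head $v$, each octant of the family that avoids $v$ has its head in all octants of the family that avoid $v$.
\end{quote}
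In particular, if three octants avoid a head $v$, they all have the side opposite to $v$ as their head.

\subsection{At Most Four Owners}\label{sec:few}

\begin{lemma}\label{lem:few}
If there are at most four distinct owners, then there are three open digons.
\end{lemma}

\begin{proof}
Suppose not. We first find closures $A,B$ of two octants, and sides $w,w'$, such that $A\cup B$ contains the other four sides and both outgoing arcs of $w$.

Suppose one octant owns three sides, and let $A$ be its closure. Name the other sides $v,w,w'$ so that $w'$ is not a parent of $w$, and let $B=\cl{O(v)}$. If no such naming exists, these three sides have a common owner, and any naming works.

Otherwise two octants own two sides each. These pairs are open digons; let $A,B$ be the closures of the two octants. The remaining sides $w,w'$ do not form an open digon, so we may assume there is no open arc $w\to w'$. If there is a non-open one, it is at most $J_{w'}$. One of the first three entries in the list of $w'$ then comes from one of the two octants, so the arc lies in $A\cup B$.

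Next, suppose two prefixes of an octant $G$ lie in $X\cup Y$, where $X,Y$ are closed. Then
\begin{equation}\label{eq:either}
h(G\mid X)+h(G\mid Y)\le1 .
\end{equation}
This is clear if both prefixes are in one set. If they are $p\in X$ and $q\in Y$, the sum is at most $2h(G)-h(p)-h(q)\le h(G)$.

Let $G=O(w)$ and $G'=O(w')$. We form a split by adding each of $G,G'$ to $A$ or $B$ and taking closures. If $h(G\mid A)\le1/3$, add $G$ to $A$. By~\eqref{eq:either}, we can then add $G'$ either to $\cl{A,G}$ at cost at most $1/3$, or to $B$ at cost at most $2/3$. The case $h(G\mid B)\le1/3$ is symmetric.

Otherwise both costs of $G$ lie strictly between $1/3$ and $2/3$. If $w$ is a parent of $w'$, add $G$ to a set containing the other parent of $w'$; then $G'$ costs nothing. If not, \eqref{eq:either} applies to both $G$ and $G'$ with $A,B$. One of the two ways of adding them to different sets has total cost at most 1, and then each cost is below $2/3$.

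In every case the split is cheap by Lemma~\ref{lem:two}, a contradiction.
\end{proof}

\subsection{At Least Five Owners}\label{sec:many}

\begin{lemma}\label{lem:star}
If $J_u\ne\bot_u$, the union of the owners of the sides in $S_u$ has $h\le2-h(J_u)$.
\end{lemma}

\begin{proof}
Each of the three owners determines $J_u$, so it suffices to show that two of them determine the third. We may assume they are distinct; call them $O(u),G,G'$. If $G$ and $G'$ share a side $w\ne u$, the one with the smaller prefix of $w$ is determined by the other together with $O(u)$. Otherwise $O(u)$ shares one of its other sides with $G$ and the second with $G'$. If $O(u)$ has the larger prefix on either shared side, it determines the corresponding octant. If not, $G$ and $G'$ determine $O(u)$.
\end{proof}

\begin{lemma}\label{lem:gen}
If there are at least five distinct owners, three prefixes of $J$ determine all of $J$ by {\rm(R1)} and {\rm(R3)}.
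\end{lemma}

\begin{proof}
No octant owns three sides, so $O(v)[v]>J_v$ for every $v$. Take five distinct owners. For each such $F$, apply (R3) to the prefixes $\min\{F[u],J_u\}$. This gives a head $u$ with $F[u]>J_u$. By the definition of $J_u$, each side is the head of at most two octants.

Suppose there is no triangular triple. Rename so that each of $x,y,z$ lies in at least three of the five octants. By $(*)$, a primed head would force three octants to share a head. So all heads are unprimed, and each of $x,y,z$ occurs as a head.

Only four octants have two or more unprimed sides, so we may assume that $x'y'z$ is in the family. By $(*)$, every member containing $x'$ or $y'$ has head $z$. There are thus at most two such members. At most two octants contain both $x$ and $y$. This leaves at most four members, a contradiction.
\end{proof}

\begin{lemma}\label{lem:many}
If there are at least five distinct owners, then there are three open digons.
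\end{lemma}

\begin{proof}
Suppose not; then there are at most two open cycles. Choose a set $U$ of four sides as follows. If an open cycle has length at least four, take four of its sides. If there are two open digons, take their union. Otherwise take any four sides.

By Lemma~\ref{lem:cycles}, for every $v\in U$ the set $\cl{J,O(v)}$ contains all sides, except possibly those of one open digon $e$. If $h(J,O(v))\le5/3$, this set and $\cl e$ (or $\cl\emptyset$) would form a cheap split, by (L1) and Lemma~\ref{lem:core}. Hence $h(J\mid O(v))>2/3$ for all $v\in U$.

Apply Lemma~\ref{lem:count} to the three prefixes $K_i=J_{u_i}$ from Lemma~\ref{lem:gen}, with $S_i=S_{u_i}$. The stars $S_1,S_2$ partition the sides. Let $P$ and $Q$ be the closures of the unions of their respective owners. Lemma~\ref{lem:star} gives $h(P)<4/3$ and $h(Q)<5/3$.

It remains to pick one side from each of $S_1,S_2$ so that the pair meets $S_3$ and every open cycle. Their owners then yield $K_1,K_2,K_3$, hence $J$, and hence everything, without (R4). Lemma~\ref{lem:two} makes $(P,Q)$ cheap, a contradiction.

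With no open cycle, the choice is trivial. With one cycle $Z$, either $Z$ meets $S_3$, or $Z\cup S_3$ has at least five sides and so meets both $S_1$ and $S_2$. In both cases a suitable pair exists.

With two cycles $Z,Z'$, the set $S_3$ meets one of them; say $v\in S_3\cap Z$. Let $S$ be the one of $S_1,S_2$ that contains $v$. If $Z'\not\subseteq S$, take $v$ and a side of $Z'\setminus S$. Otherwise $S=Z'\cup\{v\}$, and we can take one side from $Z'$ and one from $Z\setminus\{v\}$, unless $S_3$ misses both sets.

In that last case $S_3$ has two sides off the cycles, so $Z$ is a digon $\{v,v'\}$. Both $S$ and $S_3$ contain $v$ but not $v'$. However, if $S_u$ contains $v$ but not $v'$, then $u\in O(v)\setminus\{v,v'\}$, because $v'$ lies in both $S_v$ and $S_{v'}$. There is only one such $u$, whereas $u_1,u_2,u_3$ are distinct. So this case cannot occur.
\end{proof}

\subsection{Three Open Digons}\label{sec:three}

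By Lemmas~\ref{lem:few} and~\ref{lem:many}, there are three open digons $a,b,c$. We use the notation $\hat v,H,M,M',W$ of Section~\ref{sec:3d}. An \emph{owner of a digon} is an owner of one of its sides. Below, $e$ and $f$ are any two distinct digons among $a,b,c$.

Since $(\cl{e,f},\cl{\text{third digon}})$ satisfies (L1) and is not cheap, Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:big}
h(e,f)>5/3 .
\end{equation}
Choose an owner of $e$ and an owner of $f$. When there is a choice, take the one that meets the third digon. These two octants determine both cores, hence all arcs between $e$ and $f$, and hence $e\cup f$. So $h(e,f)\le2-I(C_e;C_f)$. With Lemma~\ref{lem:core}, this gives
\begin{equation}\label{eq:indep}
I(C_e;C_f)<1/3\qquad\text{and}\qquad h(C_f\mid C_e)>1/3 .
\end{equation}
If $K$ is determined both by $C_e$ and by an owner $G$ of $f$, then $h(C_f\mid C_e)\le h(G\mid K)\le1-h(K)$. For every such $K$, therefore,
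\begin{equation}\label{eq:small}
h(K)<2/3 .
\end{equation}

\begin{lemma}\label{lem:hat}
Let $v\in e$, and let $\hat v$ belong to the octant $f\cup\{v\}$. Then $\hat v$ is determined by $C_e$, and also by an owner of $f$. In particular, $h(\hat v)<2/3$.
\end{lemma}

\begin{proof}
If $f\cup\{v\}$ is an owner of $f$, then $\hat v$ is an arc into $e$, and we are done. Otherwise $f$ has a single owner, so $C_f=f$, which determines $\hat v$ by (R2).

Write $e=\{u,v\}$ and $p=O(u)[v]\in C_e$. Suppose $\hat v>p$. Then both cores determine $p$, so $h(p)<1/3$ by~\eqref{eq:indep}. The other outgoing arc of $u$ is determined by the core of some digon $f'\ne e$. Together with $p$ it determines $O(u)$, and hence $C_e$. So $h(C_e\mid C_{f'})<1/3$, contrary to~\eqref{eq:indep}. Thus $\hat v\le p$.
\end{proof}

\begin{lemma}\label{lem:H}
At most one of the three digons $e$ has $h(H,e)>5/3$.
\end{lemma}

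\begin{proof}
We assign heads, with $L_v=\hat v$, to the six octants $G\ne M,M'$. If $G[v]>\hat v$ for some $v$, apply (R3) to the prefixes $\min\{G[v],\hat v\}$; the head then lies in the digon of $G$. Otherwise (R2) lets us take the third side as the head. Every owner falls under the first case, so each digon contains a head.

Each side is avoided by exactly three of the six octants. If there were no triangular triple, applying $(*)$ to a head and then to its opposite side would show that there are only two heads. Hence three prefixes of $H$ determine $H$.

By Lemma~\ref{lem:hat}, each of them has $h<2/3$ and is determined by the owners of three sides. Lemma~\ref{lem:count}, with $U=e\cup f$, now gives a side $v\in e\cup f$ with $h(H,O(v))\le5/3$. Finally, $H$ and $O(v)$ determine the digon containing $v$.
\end{proof}

It remains to account for $M$ and $M'$. Let $\{u,v\}$ be one of the digons, and let $r\in H$ be the third prefix of one of its owners, say $G=O(u)$. For any prefixes $p$ of $u$ and $q$ of $v$,
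\begin{equation}\label{eq:chain}
p\in\cl{q,r}\qquad\text{or}\qquad q\in\cl{p,r}.
\end{equation}
This follows from (R2) if $q\ge G[v]$ or $p=G[u]$, and from (R3) otherwise.

\begin{lemma}\label{lem:M}
If $h(H,e)\le5/3$, then $h(W,e)\le5/3$.
\end{lemma}

\begin{proof}
By symmetry let $e=a$, and suppose $h(H,a)\le5/3<h(W,a)$. Given $a$, the octant $M$ is determined by either $M[y]$ or $M[z]$, and $M'$ is determined by $M'[z']$. By~\eqref{eq:chain} for $b$, one of $M,M'$ determines the other given $H$ and $a$. The renaming $x\leftrightarrow y'$, $x'\leftrightarrow y$, $z\leftrightarrow z'$ exchanges $M$ and $M'$, so we may assume $W\subseteq\cl{H,a,M}$.

Neither $M[y]$ nor $M[z]$ is in $\cl H$, since otherwise $W\subseteq\cl{H,a}$. Hence $\hat y,\hat z\in\cl M$. Moreover, \eqref{eq:chain} gives
\begin{equation}\label{eq:hats}
\hat x'\in\cl{M,r_c}\qquad\text{and}\qquad\hat z'\in\cl{M,r_b},
\end{equation}
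where $r_c\in\{\hat y,\hat y'\}$ and $r_b\in\{\hat x,\hat x'\}$ are the third prefixes of any owners of $c$ and $b$. It follows that
\begin{equation}\label{eq:H}
H\subseteq\cl{M,\hat x,\hat y'}.
\end{equation}

By Lemma~\ref{lem:hat}, $M$ and $O(x)$ therefore determine $H$, $a$, and $W$. So $h(M\mid M[x])\ge h(M\mid O(x))>2/3$. This implies
\[ h(M[x])<1/3,\qquad h(M[y]),\,h(M[z])>2/3,\qquad I(M[y];M[z])>1/3 . \]

Call $b$ \emph{pierced} if $M[y]>O(z')[y]$, and call $c$ \emph{pierced} if $M[z]>O(x')[z]$. A pierced digon has two distinct owners and is determined by $M$ and $H$. An unpierced digon is determined by its core and $H$, and its core determines its prefix in $M$. By~\eqref{eq:indep}, at least one of $b,c$ is pierced.

Let $k=\max\{\hat x,M[x]\}$, so that $h(k)<2/3$. We will find sets $X,K$ with $h(X)\le1$ and $h(K)<2/3$ that together determine $b$ and $c$. This contradicts~\eqref{eq:big}.

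\medskip\noindent
{\sc Case 1:} $c$ is not pierced, so $b$ is. Take $X=C_c\cup\{\hat y'\}$ and $K=\{k\}$. By Lemma~\ref{lem:hat}, an owner of $c$ determines $X$. Together, $X$ and $K$ determine $M$, then $H$ by~\eqref{eq:H}, and then $b$ and $c$.

\medskip\noindent
{\sc Case 2:} $c$ is pierced. We may then use $r_c=\hat y$ in~\eqref{eq:hats}, so $\hat x'\in\cl M$. If $b$ is also pierced, use $r_b=\hat x'$ and take $X=M$. Otherwise take $X=C_b$. In both cases $X$ determines $\hat z'$, and $X\cup\{k\}$ determines $M$. By~\eqref{eq:H}, the set $X\cup\{k,\hat y'\}$ determines $b$ and $c$.

If $xy'z'$ is an owner of $a$, then~\eqref{eq:chain} with $r=\hat z'$ makes one of $k,\hat y'$ redundant. Let $K$ consist of the other.

Otherwise $xy'z$ is the only owner of $a$, and we use~\eqref{eq:chain} with $r=\hat z$. If $\hat y'\in\cl{k,\hat z}$, take $K=\{k\}$; this suffices because $\hat z\in\cl M$. If $k\in\cl{\hat y',\hat z}$, take $K=\{\hat y',\hat z\}$. This set is determined by $C_a=a$ and by the owner $x'y'z$ of $c$, so~\eqref{eq:small} applies.
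\end{proof}

By Lemmas~\ref{lem:H} and~\ref{lem:M}, we can name the digons so that $h(W,b),h(W,c)\le5/3$. Lemma~\ref{lem:core} gives $h(a)<4/3$. This completes the proof of Theorem~\ref{thm:dec}.

\section{A Conditional Lower Bound in Three and Higher Dimensions}\label{sec:lb}

As in~\cite{GKWW}, a staircase on two sides of the box selects a vertex. As in Chan's reduction for Klee's measure problem~\cite{C10}, one obstacle excludes each nonadjacent pair. To use all $2d$ sides, we arrange $d$ staircases in a cycle. Consecutive staircases share an axis, so we check their adjacency through the objective function instead.

\begin{theorem}\label{thm:lb}
For any constant $d\ge3$, detecting a $d$-clique in a graph with $N$ vertices reduces in $O(N^2)$ time to one instance of largest empty box with $O(N^2)$ points in $\R^d$. The coordinates are integers of magnitude $N^{O(1)}$. Hence an $O(n^{d/2-\eps})$-time algorithm, with $\eps\le1/2$, would detect $d$-cliques in $O(N^{d-2\eps})$ time.
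\end{theorem}

\begin{proof}
Number the vertices $0,\ldots,N-1$, and assume there is at least one edge. Put $K=dN$ and $L=3K(N^2+1)$. Let $R$ be $L^2$ times a sufficiently large integer constant, and let $B_0=[-R-L,R+L]^d$. Write a box containing the origin as
\[ \prod_{i=1}^d(-R-\zeta_{i-1},\ R+\xi_i), \]
with indices modulo $d$. A single point can forbid any conjunction of conditions ``variable $>t$'' on distinct axes. Its coordinates are $\pm(R+t)$ on those axes and zero elsewhere. All thresholds below are integers in $[0,L]$.

For each ordered pair $e=(u,w)$ of adjacent vertices, let
\[ \alpha_e=3K(Nu+w+1),\qquad \beta_e=L-\alpha_e+u-w . \]
If $\alpha_e>\alpha_{e'}$, then $\alpha_e\ge\alpha_{e'}+3K$ and $\beta_e\le\beta_{e'}-K$. So the points $(\alpha_e,\beta_e)$ are the corners of a staircase. Let $E_i(u)$ be the condition
\[ \xi_i>3KNu\quad\text{and}\quad\zeta_i>L-3KN(u+1)-2K . \]
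We impose three families of constraints, using $O(N^2)$ points in all.
\begin{enumerate}
\item For each $i$, the pair $(\xi_i,\zeta_i)$ is dominated by some corner. The complement of this region is a union of $O(N^2)$ quadrants and two halfplanes.
\item For each $i$ and $e=(u,w)$, forbid the conjunction of $\xi_i>\alpha_e-K$, $\zeta_i>\beta_e-K$, and $\xi_{i-1}>3KN(w+1)$.
\item For distinct $i,j$ that are not cyclically consecutive, and for equal or nonadjacent $u,v$, forbid the conjunction of $E_i(u)$ and $E_j(v)$.
\end{enumerate}
Each conjunction involves distinct axes. We claim that $\Sigma=\sum_i(\xi_i+\zeta_i)$ can reach $dL$ iff there is a $d$-clique.

Given a clique $u_1,\ldots,u_d$, put $(\xi_i,\zeta_i)$ at the corner of $e_i=(u_i,u_{i-1})$. Then $\Sigma=dL$. In constraint 2, the first two conditions hold only for $e=e_i$, and then the third fails. Also, $E_i(u)$ holds only for $u=u_i$. So all constraints are met.

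Conversely, suppose $\Sigma\ge dL$, and let the corner of $e_i=(u_i,w_i)$ dominate $(\xi_i,\zeta_i)$. The coordinates of these corners sum to $dL+\sum_i(u_i-w_i)<dL+K$. Every variable is therefore less than $K$ below its corner, so $E_i(u_i)$ holds for all $i$. Constraint 2 gives $3KNu_{i-1}<\xi_{i-1}\le3KN(w_i+1)$, that is, $u_{i-1}\le w_i$. But $\sum_i(u_i-w_i)\ge0$, so $w_i=u_{i-1}$ for all $i$. Thus consecutive $u_i$ are adjacent, and constraint 3 makes all other pairs adjacent. This proves the claim.

Finally, a box without the origin in its interior has at most half the volume of $B_0$, which is less than $(2R)^d$. For a maximal empty box with the origin in its interior, all variables are integers in $[0,L]$. Its volume is $(2R)^d+(2R)^{d-1}\Sigma$ plus a nonnegative term of size $O(R^{d-2}L^2)$, which is less than $(2R)^{d-1}$. Hence the largest volume is at least $(2R)^d+(2R)^{d-1}dL$ iff there is a $d$-clique.
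\end{proof}

\section{Remarks}

\paragraph{On the 3D algorithm.}
We have not closed the gap between the exponents $3/2$ and $5/3$. We suspect that $3/2$ is attainable. The proof of Theorem~\ref{thm:main} would turn any sharpening of Theorem~\ref{thm:dec} into a faster algorithm, but reaching $3/2$ may also require further geometric subroutines. The hidden constants are very large, since the recursion ranges over all sets of prefixes. Randomization enters only through Lemma~\ref{lem:bi}.

\paragraph{On higher dimensions.}
We give no new upper bound for $d\ge4$. There a single orthant can have $\Theta(n^{\lfloor d/2\rfloor})$ maximal empty boxes anchored at the origin, so our initial tables no longer have linear size. Whether $n^{d/2+o(d)}$ time suffices remains open.

\end{document}
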